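\documentclass[12pt]{amsart}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{The super Frobenius-Schur indicator over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super Frobenius-Schur indicator of Ichikawa and Tachikawa is an eighth root of unity which gives the class of a real irreducible super representation of a finite group in the Brauer-Wall group of $\bR$.
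We remove the restriction to $\bR$.
For all finite groups and all local fields of characteristic zero, dyadic ones included, we give a closed formula in terms of the character for indicators which determine the Brauer-Wall class.
Over an arbitrary field of characteristic zero we obtain the class from an explicit factor set.
In the ungraded case this is a formula for all the Hasse invariants of a character, and hence for its Schur index.
We also show that over a $p$-adic field the formula cannot be replaced by the average of the character over a word in a free group.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The theorem of Frobenius and Schur \cite{FS} can be read as a formula for a Hasse invariant.
If $\theta$ is a real-valued irreducible character of a finite group $E$, and $B$ is the simple summand of $\bR[E]$ belonging to it, then
\[
\frac1{|E|}\sum_{g\in E}\theta(g^2)=e^{2\pi i\inv B}.
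\]
Ichikawa and Tachikawa \cite{IT} proved a graded version, in which a similar sum computes the class of a real irreducible supermodule in the Brauer-Wall group $\BW(\bR)=\bZ/8\bZ$.
As they note, this class makes sense over other fields, where it was studied by Turull \cite{Turull}.
Over a $p$-adic field, however, even the ungraded invariant is computed in general by algorithms which search for suitable subquotients of the group \cite{Unger,Herman}.

In this paper we give a closed formula over every field of characteristic zero.\footnote{%
Generalizations of the indicator such as \cite{Gow,LM} concern a duality or a real structure.
Rumynin and Taylor \cite{RT} recently extended the tenfold classification to arbitrary quadratic extensions.
Their finitely many types record the behavior under induction and restriction, rather than the Brauer-Wall class.}
We first recall how $\BW(K)$ is described for such a field $K$; see \cite{Wall} and \cite[Ch.~IV, V]{Lam}.
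A central simple superalgebra $A$ has a type $q\in\{0,1\}$.
It contains an invertible element $u$ of parity $q$, unique up to a scalar, such that
\begin{equation}\label{special}
au=(-1)^{(1-q)|a|}ua\qquad\text{for all homogeneous $a\in A$}.
\end{equation}
Let $d$ be the square class of $u^2\in K^\times$.
Let $\beta$ be the Brauer class of $A$ if $q=0$, and of $A_0$ if $q=1$.
Then $[A]\mapsto(q,d,\beta)$ is a bijection from $\BW(K)$ to $\{0,1\}\times K^\times/K^{\times2}\times\Br(K)$.
We write $[a]=(1,a,0)$ for the class of the superalgebra with one odd generator of square $a$.

Now let $G$ be a finite group, $\varphi:G\to\bZ/2\bZ$ a homomorphism, and $\alpha$ a normalized two-cocycle with values in the group $\mu_m$ of $m$-th roots of unity.
The setting of \cite{IT} is $m=2$.
The superalgebra $\bC[G]_{\varphi,\alpha}$ has a basis $e_g$ of parity $\varphi(g)$, with $e_ge_h=\alpha(g,h)e_{gh}$.
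The elements $\zeta e_g$ with $\zeta\in\mu_m$ form a finite group $\tilde G$, whose even part we call $\tilde G_0$.
Let $\rho$ be an irreducible supermodule, and let $\chi$ be its ordinary trace.
Its type $q$ is given by $\langle\chi,\chi\rangle_{\tilde G}=2^q$.
We put
\[
(E,\theta):=\begin{cases}(\tilde G,\chi)&\text{if $q=0$},\\ (\tilde G_0,\chi/2)&\text{if $q=1$},\end{cases}
\]
so that $\theta$ is an irreducible character of $E$.
We let $D$ be any nonzero number among
\begin{equation}\label{D}
D(g):=\frac{\dim\rho}{|G|}\sum_{h\in G}(-1)^{(1-q)\varphi(h)}\chi(e_ge_he_ge_h^{-1}),\qquad \varphi(g)=q.
\end{equation}
We will see that there is one.

Fix an embedding of $\bar\bQ\subset\bC$ into $\bar K$.
We call $\rho$ \emph{$K$-rational} if $\chi(\tilde G)\subset K$.
In that case the central idempotent of $\rho$ has coefficients in $K$, and cuts out a central simple superalgebra $A_\rho$ of $K[G]_{\varphi,\alpha}$.
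Our aim is to compute $[A_\rho]\in\BW(K)$.

The formula uses the following construction.
Let $\mu$ be the group of all roots of unity, and for a subfield $F\subset K$ let $\Delta_F=\Gal(F(\mu)/F)$.
Consider the triples $t=(\theta',H,\lambda)$, where $\theta'$ is a $\Delta_F$-conjugate of $\theta$, $H$ is a subgroup of $E$, and $\lambda:H\to\mu$ is a homomorphism.
The group $E$ acts on triples by conjugation, $\Delta_F$ acts on the values of $\theta'$ and $\lambda$, and the two actions commute.
Let $N_t\subset E$ be the stabilizer of $t$.
It acts on the $\lambda$-eigenspace $V_t$ of $H$ in a representation affording $\theta'$, with
\[
\tr(g\,|\,V_t)=\frac1{|H|}\sum_{h\in H}\lambda(h)^{-1}\theta'(gh)\qquad(g\in N_t).
\]
Thus $\dim V_t$ and $\det(g\,|\,V_t)$ are read off from the character.
Write $t<t'$ if the first entries agree and $(H,\lambda)$ is a proper restriction of $(H',\lambda')$.
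The numbers
\begin{equation}\label{weights}
a_t:=\frac{|H|}{|N_t|}\sum_{n\ge0}\ \sum_{t=t_0<\dots<t_n}(-1)^n\dim V_{t_n}
\end{equation}
are integers; they are the coefficients of Boltje's canonical induction formula \cite{Boltje}.

Let $T$ be a set of representatives of the $E$-orbits of triples.
A \emph{lift} of $s\in\Delta_F$ is a $T\times T$ monomial matrix $\hat s$ with entries in $E$ such that, if its entry in column $t$ is $g$ and lies in row $t'$, then $g\cdot st=t'$.
Lifts exist, and products and inverses of lifts are lifts.
The lifts of the identity are the matrices $\diag(g_t)$ with $g_t\in N_t$, and for these we set
\begin{equation}\label{Det}
\Det\bigl(\diag(g_t)\bigr):=\prod_{t\in T}\det(g_t\,|\,V_t)^{a_t}\ \in\ \mu .
\end{equation}

\begin{theorem}\label{general}
Let $K$ be any field of characteristic zero, and let $\rho$ be $K$-rational.
Take $F=K$, and choose a lift of each $s\in\Gal(K(\mu_{|E|})/K)$.
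Then $[A_\rho]=(q,D,\beta)$, where $\beta$ is the class of the crossed product with factor set
\[
f(s,s')=\Det\bigl(\hat s\,\hat s'\,(\widehat{ss'})^{-1}\bigr).
\]
\end{theorem}

Over a local field the class can be condensed into roots of unity.
Let $p$ be a prime or $\infty$, with $\bQ_\infty=\bR$.
For $p=\infty$ let $\tau\in\Delta_\bR$ be complex conjugation.
For finite $p$, let $\sigma\in\Delta_{\bQ_p}$ raise the roots of unity of order prime to $p$ to the $p$-th power and fix those of $p$-power order.
Let $\tau$ and $\upsilon$ fix the former, and raise the latter to the exponents in the following table:
\begin{equation}\label{words}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|c|l}
p&\tau&\upsilon&w_p&\langle\zeta\rangle_p\\
\hline
\infty&&&\tau^2&\zeta\\
\text{odd}&\omega&&\sigma\tau\sigma^{-1}\tau^{-p}&\text{the prime-to-$p$ part of $\zeta$}\\
2&-1&5&\tau^2\,[\tau,\sigma^2]\,[\upsilon,\sigma]&\text{the $2$-primary part of $\zeta$}
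\end{array}
\end{equation}
Here $\omega=e^{2\pi i/(p-1)}$ lies in $\bZ_p^\times$ through our embedding, and $[x,y]=xyx^{-1}y^{-1}$.
The table also defines a word $w_p$, which is trivial in $\Delta_{\bQ_p}$, and a projection $\langle\ \rangle_p$ of $\mu$.
Take $F=\bQ_p$, substitute a lift for each letter of $w_p$ to get a diagonal matrix $\hat w_p$, and put
\begin{equation}\label{Sp}
S_p(\theta):=\langle\Det\hat w_p\rangle_p .
\end{equation}
Finally, for a nontrivial additive character $\psi$ of a local field $K$ and $a\in K^\times$, let $\gamma_\psi(a)$ be the Weil index of $x\mapsto\psi(ax^2)$ \cite{Weil}.
It is a normalized quadratic Gauss sum or Fresnel integral, and an eighth root of unity.
Our main theorem is the following.

\begin{theorem}\label{main}
Let $K$ be a finite extension of $\bQ_p$, where $p\le\infty$, and let $\rho$ be a $K$-rational irreducible supermodule.
Define its super Frobenius-Schur indicator over $K$ by
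\[
\cS_{K,\psi}(\rho):=\gamma_\psi(1)^{1-q}\,\gamma_\psi(D)^{2q-1}\,S_p(\theta)^{[K:\bQ_p(\theta)]}.
\]
\begin{enumerate}
\item This root of unity does not depend on the choice of $D$, of $T$ or of the lifts.
It equals $W_\psi([A_\rho])$, where $W_\psi:\BW(K)\to\mu$ is the unique homomorphism with $W_\psi([a])=\gamma_\psi(a)$ for $a\in K^\times$ and $W_\psi(\beta)=e^{2\pi i\inv\beta}$ for $\beta\in\Br(K)$.
\item If $K\neq\bC$, the values $\cS_{K,\psi}(\rho)$ for varying $\psi$ determine $[A_\rho]\in\BW(K)$.
\item If $K=\bR$, with $\bar\bQ\subset\bC$ the inclusion and $\psi(x)=e^{2\pi ix}$, then $\cS_{K,\psi}(\rho)$ is the indicator of \cite{IT}.
\end{enumerate}
\end{theorem}

To match \cite{IT}, we define $\cS_{K,\psi}(\rho)=0$ when $\rho$ is not $K$-rational.
For $K=\bC$ the class is just $q$.

Section~\ref{sec:proof} proves both theorems, and deduces a reciprocity law and the list of the classes that occur over $\bQ_p$.
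Section~\ref{sec:words} examines whether \eqref{Sp} can be replaced by a character sum over a word, as it can for $p=\infty$.

\section{Proof of the main theorem}\label{sec:proof}

We begin with conventions.
The crossed product $(L/K,f)$ is $\bigoplus_sLx_s$, with $x_s\ell=s(\ell)x_s$ and $x_sx_{s'}=f(s,s')x_{ss'}$.
If $L/K$ is an unramified extension of degree $n$ of $p$-adic fields, $x$ induces the arithmetic Frobenius, and $x^n=b$, then the resulting cyclic algebra has invariant $v_K(b)/n$.
We write $(a,b)$ both for a quaternion algebra and, over a local field, for the Hilbert symbol.
From \cite{Weil} we quote that $\gamma=\gamma_\psi$ depends only on square classes, and that
\begin{equation}\label{weil}
\gamma(a)\gamma(-a)=1,\qquad \gamma(a)\gamma(b)=\gamma(1)\gamma(ab)\,(a,b).
\end{equation}

\begin{lemma}\label{W}
The homomorphism $W_\psi$ exists and is unique. It is given by
\[
W_\psi(q,d,\beta)=\gamma(1)^{1-q}\gamma(d)^{2q-1}e^{2\pi i\inv\beta}.
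\]
If $K\ne\bC$, the kernels of all the $W_\psi$ intersect trivially.
\end{lemma}
\begin{proof}
The Clifford algebra on two generators with squares $a$ and $b$ shows that $[a]+[b]=(0,-ab,(a,b))$.
Tensoring with a purely even algebra only adds its class to $\beta$.
Hence $[a]+[-a]=0$, and
\begin{equation}\label{generators}
(1,d,\beta)=[d]+\beta,\qquad(0,d,\beta)=[1]+[-d]+\beta .
\end{equation}
This gives uniqueness.
For existence, it suffices to check that the displayed function satisfies $W_\psi(x+[a])=W_\psi(x)\gamma(a)$.
If $x=[d]+\beta$, then $x+[a]=(0,-ad,\beta+(a,d))$, and the identity follows from \eqref{weil}.
If $x$ has type $0$, apply the case just proved to $x+[a]$ and $[-a]$.

Replacing $\psi(x)$ by $\psi(cx)$ replaces $\gamma(a)$ by $\gamma(ca)$.
Suppose that $(q,d,\beta)$ lies in all the kernels.
If $q=1$, then $\gamma$ is constant, so the Hilbert symbol is trivial by \eqref{weil}, which is false for $K\ne\bC$.
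If $q=0$, then $\gamma(c)\gamma(-cd)=\gamma(1)\gamma(-d)(c,d)$ is independent of $c$.
So $d$ is a square, and then $\inv\beta=0$.
\end{proof}

In the next three lemmas $K$ is any field of characteristic zero, and $\rho$ is $K$-rational.
Let $B_\theta$ be the central simple summand of $K[E]$ belonging to $\theta$.

\begin{lemma}\label{graded}
Some $D(g)$ in \eqref{D} is nonzero, and for every such $g$ we have $[A_\rho]=(q,D(g),[B_\theta])$.
\end{lemma}
\begin{proof}
The $K$-span of $\rho(E)$ is $B_\theta$.
It is $A_\rho$ for $q=0$ and its even part for $q=1$, which gives the last entry.

Over $\bar K$, rescale the element $u$ to an element $U$ with $U^2=1$.
For $\varphi(g)=q$ put
\[
u_g=\frac{\dim\rho}{|G|}\sum_{h\in G}(-1)^{(1-q)\varphi(h)}\rho(e_he_ge_h^{-1})\ \in\ A_\rho .
\]
This element has parity $q$ and satisfies \eqref{special}, so $u_g=c_gU$ for a scalar $c_g$.
Multiplying by $U$ and taking traces gives $c_g=\tr(U\rho(e_g))$.
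Therefore $D(g)=\tr(\rho(e_g)u_g)=c_g^2=u_g^2$.
Since $U$ is a linear combination of the $\rho(e_g)$ with $\varphi(g)=q$, and $\tr U^2\neq0$, some $c_g$ is nonzero.
\end{proof}

It remains to compute $[B_\theta]$.
Boltje's theorem \cite{Boltje}, also recalled in \cite[Sec.~2]{BN}, states that the $a_t$ are integers and that $\theta=\sum a_t\,\mathrm{Ind}_H^E\lambda$, where $t=(\theta,H,\lambda)$ runs over the members of $T$ with first entry $\theta$.
The inner product with $\theta$ gives
\begin{equation}\label{one}
\sum_{t=(\theta,H,\lambda)\in T}a_t\dim V_t=1 .
\end{equation}
By \eqref{weights}, $a_t$ is invariant under $E$ and under $\Delta_F$.

The pairs $(s,\hat s)$ form an extension of $\Delta_F$ by $\prod_{t\in T}N_t$.
If $g\cdot st=t'$ and $h\in N_t$, then
\[
\det(ghg^{-1}\,|\,V_{t'})=\det(h\,|\,V_{st})=s\bigl(\det(h\,|\,V_t)\bigr).
\]
Hence $\Det(\hat sM\hat s^{-1})=s(\Det M)$ for every lift $M$ of the identity.
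We can therefore push the extension out along $\Det$, and obtain an extension of $\Delta_F$ by $\mu$.
We call its class $\kappa_F\in H^2(\Delta_F,\mu)$.
The action on triples factors through $\Gal(F(\mu_{|E|})/F)$, so $\kappa_F$ is represented by a factor set of this finite group.
For $F=K$ it is the factor set $f$ of Theorem~\ref{general}.

The main step is the following.

\begin{lemma}\label{key}
Let $L=K(\mu_{|E|})$. Then $[B_\theta]=[(L/K,f)]$ in $\Br(K)$.
\end{lemma}
\begin{proof}
By Brauer's theorem, $\theta$ is afforded by an $L[E]$-module $V$, and we regard each $V_t$ as a subspace of it.
Each $s\in\Gal(L/K)$ fixes $\theta$, so there is an $s$-semilinear bijection $J_s$ of $V$ commuting with $E$.
By Schur's lemma, $J_sJ_{s'}=c(s,s')J_{ss'}$ for a factor set $c$.
The central simple algebras $B_\theta$ and $(L/K,c)$ act on $V$ and commute.
The product of their dimensions is $\theta(1)^2[L:K]^2$, so their tensor product is $\End_K(V)$.
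Thus $[B_\theta]=-[(L/K,c)]$, and we have to show that $cf$ is a coboundary.

Let $g_{s,t}$ be the entry of $\hat s$ in column $t$, and let $s*t$ be its row.
Then $g_{s,t}J_s$ is an $s$-semilinear bijection $V_t\to V_{s*t}$.
Choose a basis of $V_t$ for each $t\in T$, and let $\delta(s,t)\in L^\times$ be the determinant of the matrix of this map.
On $V_t$ we have
\[
(g_{s,s'*t}J_s)\,(g_{s',t}J_{s'})=c(s,s')\;h_t\;(g_{ss',t}J_{ss'}),
\qquad h_t:=g_{s,s'*t}\,g_{s',t}\,g_{ss',t}^{-1}.
\]
Here $h_t$ is the diagonal entry of $\hat s\,\hat s'\,(\widehat{ss'})^{-1}$ at the position $ss'*t$.
Taking determinants gives
\[
\delta(s,s'*t)\;s\bigl(\delta(s',t)\bigr)=c(s,s')^{\dim V_t}\,\det(h_t\,|\,V_{ss'*t})\;\delta(ss',t).
\]
Raise this to the power $a_t=a_{s'*t}=a_{ss'*t}$ and multiply over $t\in T$.
By \eqref{one} the total exponent of $c(s,s')$ is one.
With $b(s)=\prod_t\delta(s,t)^{a_t}$ we get
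\[
b(s)\,s\bigl(b(s')\bigr)=c(s,s')\,f(s,s')\,b(ss').\qedhere
\]
\end{proof}

Lemmas~\ref{graded} and \ref{key} prove Theorem~\ref{general}.
The next lemma will allow us to do all local computations over $\bQ_p$.

\begin{lemma}\label{transfer}
For $F\subset K$ we have $\kappa_F=\cores\kappa_{F(\theta)}$.
\end{lemma}
\begin{proof}
Let $M$ be the group of maps $\xi$ from the orbit $\Delta_F\theta$ to $\mu$, with the action $(s\xi)(\theta')=s(\xi(s^{-1}\theta'))$.
It is induced from the module $\mu$ of the stabilizer $\Delta_{F(\theta)}$.
Collecting the factors of \eqref{Det} by the first entry of $t$ gives an equivariant map $\prod_tN_t\to M$, and so a class $\kappa\in H^2(\Delta_F,M)$.
Shapiro's isomorphism is restriction to $\Delta_{F(\theta)}$ followed by evaluation at $\theta$, so it sends $\kappa$ to $\kappa_{F(\theta)}$.
The product map $M\to\mu$ sends $\kappa$ to $\kappa_F$.
The inverse of the former map followed by the latter is corestriction \cite[\S1.6]{NSW}.
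\end{proof}

\begin{lemma}\label{local}
Let $\Delta=\Delta_{\bQ_p}$, where $p\le\infty$.
Let $\kappa\in H^2(\Delta,\mu)$, and let $\inv\kappa$ be the invariant of its image in $\Br(\bQ_p)$.
In the extension of $\Delta$ by $\mu$ with class $\kappa$, evaluate $w_p$ on arbitrary preimages of its letters, and call the result $r\in\mu$.
Then
\[
\langle r\rangle_p=e^{2\pi i\inv\kappa}.
\]
This number lies in $\mu_{p-1}$ for odd $p$, and is $\pm1$ for $p=2,\infty$.
\end{lemma}
\begin{proof}
Call the preimages of $\tau,\sigma,\upsilon$ respectively $x,y,z$.
For $p=\infty$ the algebra is $(-1,x^2)$ with $x^2=\pm1$, and the claim is clear.

For finite $p$ we have $\Delta=\hat\bZ\times\bZ_p^\times$, with $\sigma$ generating the first factor.
Write $\mu=\mu'\times\mu_{p^\infty}$.
As $\Delta$ is abelian, a module has no cohomology if $s-1$ is invertible on it for some $s\in\Delta$.
This applies to $\mu_{p^\infty}$ and $s=\tau$ when $p$ is odd, and to $\mu'$ and $s=\sigma$ when $p=2$.
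So we may replace $\mu$ by its image under $\langle\ \rangle_p$.
If we use the preimages given by a factor set, $r$ is multiplicative in the factor set.
It therefore suffices to show that $r$ is independent of the preimages, and to check the formula on generators of $H^2$.

Let $p$ be odd.
Then $x$ centralizes $\mu'$, and $y$ acts on it by the $p$-th power.
Replacing $x$ by $\zeta x$ multiplies $r=yxy^{-1}x^{-p}$ by $\zeta^p\zeta^{-p}=1$, and replacing $y$ by $\zeta y$ does not change $yxy^{-1}$.

The group $\hat\bZ\times(1+p\bZ_p)$ has no higher cohomology on $\mu'$, because its second factor is pro-$p$ and $\sigma-1$ is surjective.
Its invariants are $\mu_{p-1}$.
Hence $H^2(\Delta,\mu')=H^2(\langle\tau\rangle,\mu_{p-1})$.
This group is cyclic of order $p-1$, generated by the class with $x^{p-1}=\omega$ and $xy=yx$.
For this class $r=\omega^{-1}$.

The corresponding algebra is generated by $x$ and $\bQ_p(\mu_p)=\bQ_p(\varpi)$, where $\varpi^{p-1}=-p$ and $x\varpi x^{-1}=\tau(\varpi)=\omega\varpi$.
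Since $p$ has order $p-1$ modulo $(p-1)^2$, the subalgebra $\bQ_p[x]$ is the unramified extension of degree $p-1$.
We have $\varpi^{-1}x\varpi=\omega x=x^p$, so $\varpi^{-1}$ induces the Frobenius.
The invariant is thus $-1/(p-1)$, as required.

Let $p=2$.
Then $x,y,z$ act on $\mu_{2^\infty}$ with exponents $-1,1,5$, and each of the three factors of $r=x^2[x,y^2][z,y]$ lies in $\mu_{2^\infty}$.
None of them changes if $x$ or $z$ is multiplied by $\zeta$.
Replacing $y$ by $\zeta y$ multiplies the second by $\zeta^{-4}$ and the third by $\zeta^4$.

The map $\upsilon-1$ is surjective with kernel $\mu_4$, so $H^2(\Delta,\mu_{2^\infty})=H^2(\hat\bZ\times\langle\tau\rangle,\mu_4)$.
Both $H^1(\langle\tau\rangle,\mu_4)$ and $H^2(\langle\tau\rangle,\mu_4)$ have order two, so this group has order four by the Hochschild-Serre spectral sequence.
Consider two classes inflated from $\Gal(\bQ_2(\mu_{20})/\bQ_2)$, both with $z=1$ and $y^4=1$:
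\[
\kappa_1:\ x^2=-1,\ \ yx=xy;\qquad\qquad \kappa_2:\ x^2=1,\ \ yx=ixy .
\]
For both of them $r=-1$.
The class $\kappa_1$ gives the algebra $(-1,-1)$, of invariant $1/2$.
In the algebra of $\kappa_2$, the element $y'=(1-i)y$ commutes with $i$ and $x$, and $y'^4=-4$.
This algebra is therefore the tensor product of the split algebra $(-1,1)$ and the cyclic algebra generated by $\bQ_2(\mu_5)$ and $y'$.
Its invariant is $2/4$.
Finally, $\kappa_1$ and $\kappa_2$ are nonzero and have different restrictions to $\langle\tau\rangle$, so they generate $H^2$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $k=\bQ_p(\theta)\subset K$.
Lemma~\ref{key} uses only that $\theta$ has values in the base field.
It shows that $\kappa_k$ maps to the class of the summand of $k[E]$ belonging to $\theta$.
Corestriction preserves the invariant, and extension of scalars multiplies it by the degree \cite[\S7.1]{NSW}.
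By Lemmas~\ref{transfer} and \ref{local},
\begin{equation}\label{hasse}
S_p(\theta)=e^{2\pi i\inv_k\kappa_k},\qquad S_p(\theta)^{[K:k]}=e^{2\pi i\inv_KB_\theta}.
\end{equation}
Parts (1) and (2) now follow from Lemmas~\ref{W} and \ref{graded}.
In the situation of (3) we have $\gamma_\psi(1)=e^{2\pi i/8}$, so $W_\psi$ sends $n[1]$ to $e^{2\pi in/8}$.
This is the value of the indicator on this class found in \cite{IT}.
\end{proof}

As an example, let $E=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ be the quaternion group, and let $\theta$ have degree two.
Four orbits have $a_t\neq0$.
The faithful characters of $\langle\mathbf i\rangle$, $\langle\mathbf j\rangle$, $\langle\mathbf k\rangle$ have $a_t=1$, and that of the center has $a_t=-1$.
For $p=2$ and $p=\infty$ we can take $\hat\tau=\diag(\mathbf j,\mathbf k,\mathbf i,1)$, with any other letters lifted to the identity.
Then $\hat w_p=\diag(-1,-1,-1,1)$ and $S_p(\theta)=-1$.
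For odd $p$ we can take $\hat\tau=1$, and $S_p(\theta)=1$.

The indicators at different places fit together as follows.

\begin{corollary}
Let $\rho$ be rational over a number field $k$, and let $\prod_v\psi_v$ be a nontrivial character of the adeles of $k$ which is trivial on $k$.
Then
\[
\prod_v\cS_{k_v,\psi_v}(\rho)=1 .
\]
The indicators over all the $k_v$, for all additive characters, determine $[A_\rho]\in\BW(k)$.
The Schur index over $\bQ$ of any irreducible character $\theta$ of a finite group $E$ is the least common multiple of the orders of the $S_p(\theta)$, for $p=\infty$ and $p$ dividing $|E|$.
\end{corollary}
\begin{proof}
The first claim combines the product formula for Weil indices \cite{Weil} with the reciprocity law for $\Br(k)$.
The second holds because square classes and Brauer classes of $k$ are determined locally.

The Schur index is the least common multiple of the orders of the local invariants.
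Passing to another place of $\bQ(\theta)$ above $p$ amounts to replacing $\theta$ by $s\theta$ with $s\in\Delta_\bQ$.
Since $\Delta_\bQ$ is abelian, the same matrices serve as lifts, so $S_p(s\theta)=s(S_p(\theta))$ has the same order.
If a finite $p$ does not divide $|E|$, we can lift $\tau$ and $\upsilon$ to the identity, and $S_p(\theta)=1$.
\end{proof}

The relation $S_p(s\theta)=s(S_p(\theta))$ is the theorem of Benard and Schacher \cite{BS}, which is thus visible in the formula.
We can also say what replaces the eight real types.

\begin{corollary}
As $(G,\varphi,\alpha)$ and the $\bQ_p$-rational supermodule $\rho$ vary, the classes $[A_\rho]$ form the subgroup of all $(q,d,\beta)\in\BW(\bQ_p)$ with $(p-1)\beta=0$ if $p$ is odd, and with $2\beta=0$ if $p=2$.
Its order is $8(p-1)$, respectively $32$.
\end{corollary}
\begin{proof}
The condition on $\beta$ is necessary by \eqref{hasse} and Lemma~\ref{local}.
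A super tensor product of twisted group superalgebras is again one, so the classes that occur form a subgroup of the torsion group $\BW(\bQ_p)$.
It contains $[1]$, from $G=\bZ/2\bZ$.

Given $d$, choose $N$ with $\sqrt d\in L=\bQ_p(\mu_N)$.
Grade $G=\mu_N\rtimes\Gal(L/\bQ_p)$ by its action on $\sqrt d$.
This group spans $\End_{\bQ_p}(L)$, with $u=\sqrt d$, so $(0,d,0)$ occurs.

For odd $p$, the algebra of invariant $-1/(p-1)$ in the proof of Lemma~\ref{local} is spanned by the finite group $\langle\mu_p,x\rangle$.
For $p=2$ the quaternion group gives the invariant $1/2$.
We conclude by \eqref{generators}.
\end{proof}

We close this section with the relation to earlier work.
The Brauer-Wall invariant of a graded representation was studied by Turull \cite{Turull} and Hoffman \cite{Hoffman}, and we regard Lemmas~\ref{W} and \ref{graded} as essentially known.
That $B_\theta$ is equivalent to some crossed product with a factor set of roots of unity is the Brauer-Witt theorem \cite{Yamada}.
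Its usual proof, like the algorithms mentioned in the introduction, treats each primary part of the class through a suitable subgroup.
The local indices of such crossed products are classical \cite{Fontaine,Yamada}, and Lemma~\ref{local} is a form of that computation.
Canonical induction is due to Snaith \cite{Snaith} and Boltje \cite{Boltje}, and its coefficients are known to determine the ordinary indicators $|E|^{-1}\sum_g\theta(g^n)$; see \cite{BN}.
What we have not found in the literature is the factor set of Lemma~\ref{key} and the resulting formula \eqref{Sp}.

\section{Relation to character sums over words}\label{sec:words}

In \cite{IT} the real indicator is interpreted as a gauge theory amplitude on the M\"obius strip, whose boundary is the word $w_\infty=\tau^2$.
This word is also the defining relation of $\Gal(\bC/\bR)$.
Likewise, $w_p$ for odd $p$ is the relation of the tame Galois group of $\bQ_p$, and $w_2$ is modeled on the relation of the maximal pro-$2$ Galois group of $\bQ_2$ \cite{Serre}.
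Character sums over relations of local Galois groups are used to count $p$-extensions in \cite{Yamagishi,BG}.

It is therefore natural to ask for a more literal analogue of the formula of Frobenius and Schur.
For a word $w$ in $n$ letters, put
\[
M_w(\theta):=\frac1{|E|^n}\sum_{g_1,\dots,g_n\in E}\theta\bigl(w(g_1,\dots,g_n)\bigr).
\]
Let $S_K(\theta)$ be $e^{2\pi i\inv_KB_\theta}$ if $\theta$ is $K$-valued, and $0$ otherwise.
This is our indicator for the trivial grading.
One would like to have $S_K(\theta)=M_w(\theta)$, up to a normalization.
The following theorem gives three obstructions to formulas of the classical shape.

\begin{theorem}\label{nogo}
Let $p$ be a prime.
\begin{enumerate}
\item Let $K$ be a finite extension of $\bQ_p$.
There is no element $w$ of a free group such that, for all $E$ and $\theta$, we have $M_w(\theta)\ne0$ exactly when $\theta$ is $K$-valued.
\item There is no element $w$ of a finitely generated free profinite group, and no integer $k$, such that $S_{\bQ_2}(\theta)=\theta(1)^kM_w(\theta)$ for all $E$ and $\theta$.
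\item If $p\ge5$, some finite group has two $\bQ_p$-valued irreducible characters with different Schur indices over $\bQ_p$ which are exchanged by a bijection of the group that preserves conjugacy and is a homomorphism on every abelian subgroup.
In particular, the character table and the power maps do not determine $S_{\bQ_p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For a subgroup $C\subset(\bZ/N\bZ)^\times$, let $E$ be the group of maps $z\mapsto xz+y$ with $x\in C$ and $y\in\bZ/N\bZ$.
Let $\theta$ be induced from a faithful character of the translations.
It is irreducible, and the automorphism $\zeta\mapsto\zeta^b$ of $\mu_N$ fixes it exactly when $b\in C$.

The value of $w$ on elements $(x_j,y_j)$ has translation part $\sum_jP_j(x)y_j$ and linear part $1+\sum_jP_j(x)(x_j-1)$.
Here the $P_j$ are Laurent polynomials over $\bZ$ depending only on $w$, its abelianized Fox derivatives.
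Summing over the $y_j$ gives
\begin{equation}\label{fox}
M_w(\theta)=|C|^{1-n}\,\#\{x\in C^n: P_1(x)=\dots=P_n(x)=0\}.
\end{equation}

Suppose that $w$ has the stated property.
Take $N$ to be any power of $p$, and $C=(\bZ/N\bZ)^\times$.
Then $\theta$ is rational, so by \eqref{fox} and compactness the $P_j$ have a common zero in $(\bZ_p^\times)^n$.
Algebraic points are dense among the $\bar\bQ_p$-points of a variety over $\bQ$.
Hence there is a common zero $x$ in a number field $F$ whose coordinates are units at a place $v$ above $p$.

Let $Q$ be the order of the residue field of $K$, and choose a prime $\ell\neq p$ not dividing $v(Q)$.
The extension $F'=F(\mu_\ell,x_1^{1/\ell},\dots,x_n^{1/\ell})$ is unramified at $v$, so $Q$ is not an $\ell$-th power in $F'$.
By Chebotarev's theorem, $F'$ has places with residue field $\bF_r$, for arbitrarily large primes $r$, at which $Q$ is not an $\ell$-th power.
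Take $N=r$ and $C=\bF_r^{\times\ell}$.
The reduction of $x$ lies in $C^n$, so $M_w(\theta)>0$.
But $Q\notin C$, so the Frobenius of $K$ moves $\theta$, a contradiction.

(2) Suppose that $w$ and $k$ exist.
The number of solutions of $w=1$ in $E^n$ is then
\[
Z(E)=|E|^{n-1}\sum_\theta S_{\bQ_2}(\theta)\,\theta(1)^{1-k}.
\]
Let $P$ be a group of automorphisms of $E$ whose nontrivial elements all have the same fixed subgroup $E^P$.
Then $P$ acts freely on the solutions outside $(E^P)^n$, so $Z(E)\equiv Z(E^P)$ modulo $|P|$.

For the quaternion group with $|P|=3$, this reads $8^{n-1}(4-2^{1-k})\equiv2^n$ modulo $3$.
Hence $k$ is even.

Next let $H=\bF_7^2\times\bF_7$, with $(v,z)(v',z')=(v+v',z+z'+\det(v,v'))$.
Let $E=H\rtimes\bZ/3\bZ$, where a generator acts by $(v,z)\mapsto(4v,2z)$.
A cyclic subgroup $P$ of order $8$ in $\mathrm{SL}_2(\bF_7)$ acts on $E$ as required, with $E^P=\bF_7\rtimes\bZ/3\bZ$.
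The nonlinear irreducible characters of $E$ are sixteen of degree $3$ and two of degree $21$, and those of $E^P$ are two of degree $3$.
All of them take values in $\bQ(\sqrt{-7})\subset\bQ_2$.
Their indicators are $1$, since the Schur index over $\bQ_2$ divides both $2$ and the degree.
The nontrivial linear characters have order $3$ and are not $\bQ_2$-valued.
Thus
\[
1029^{n-1}\bigl(1+16\cdot3^{1-k}+2\cdot21^{1-k}\bigr)\equiv21^{n-1}\bigl(1+2\cdot3^{1-k}\bigr)\pmod 8 .
\]
This gives $7^{1-k}\equiv1$ modulo $4$, so $k$ is odd, a contradiction.

(3) Let $E=\langle\mu_p,x\rangle$ be the group used above, and let $\theta$ be its character with $\inv B_\theta=-1/(p-1)$.
The bijection $(g,h)\mapsto(g,h^{-1})$ of $E\times E$ has the stated properties, and exchanges $\theta\otimes\theta$ with $\theta\otimes\bar\theta$.
The corresponding algebras are $B_\theta\otimes B_\theta$ and $B_\theta\otimes B_\theta^{\mathrm{op}}$, of indices $(p-1)/2$ and $1$.
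\end{proof}

Theorem~\ref{nogo} does not rule out profinite words for other $p$-adic fields, nor for $\bQ_2$ with a normalization other than a fixed power of $\theta(1)$.
We have not been able to decide whether such words exist for all finite groups at once.

\end{document}
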